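# Short Proofs of the Tight Guarantees for Multi-unit Prophet Inequalities and Online Stochastic Knapsack

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang, Ma and Zhang determined the tight guarantee $\gamma_k^*$ of the $k$-unit prophet inequality relative to its LP relaxation. They showed that Alaei's Magician is an optimal online contention resolution scheme on every instance, that Poisson arrivals are the worst case, and that $\gamma_k^*$ is given by an ODE. Their proof constructs an optimal dual solution and then modifies it as queries are split. We prove the same theorems with neither step. The expected overflows of the Magician follow an order-preserving recursion. One induction shows that every policy lies above this recursion, and a second shows that the ODE does too.

We also shorten the proof of their tight guarantee $1/(3+e^{-2})$ for online knapsack. We keep their invariant, but prove it in coordinates that remove most of the case analysis, and apply it at a single threshold.

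## 1. Introduction

A seller, an ad server or a clinic with limited capacity must often answer one request before seeing the next. A standard approach is to solve a linear program (LP) that enforces capacity only in expectation, and to round its solution online. The loss from rounding is known exactly in two basic models.

**$k$-unit prophet inequalities.** Queries with independent rewards arrive in sequence, and at most $k$ can be served. The Magician of Alaei (2014) earns a fraction $1-1/\sqrt{k+3}$ of the LP value. Jiang, Ma and Zhang (2021), henceforth JMZ, found the best possible fraction $\gamma_k^*$.

**Online knapsack.** Each query also reveals a size, and the sizes served must total at most 1. JMZ showed that the best possible fraction is $1/(3+e^{-2})$.

### 1.1 Scope of this Paper

We reprove Theorems 1–4 of JMZ at full strength and keep their numbering. As in those theorems, queries are independent, may have different distributions, and arrive in a fixed order. We do not revisit their extensions, such as the unit-density case, or their remarks on adaptively chosen orders.

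No result of JMZ is assumed. The only outside tools are a textbook fact about Lipschitz ODEs, stated in Section 3.3, and the separating hyperplane theorem, which serves only to restate upper bounds in terms of rewards.

### 1.2 Contribution of this Paper

**$k$-unit prophet inequalities.** Our main contribution is a proof of Theorems 1 and 2 that takes about a page (Appendices A.1–A.4). The table shows what it replaces.

| Step | JMZ | This paper |
|---|---|---|
| Feasibility, and monotonicity in the target probability | Nested inductions over levels and switching times | Read off one recursion |
| Optimality on each instance | Dual construction and complementary slackness | One induction on time |
| Poisson arrivals are worst | Query splitting through the dual, then rational approximation | One induction on time |

JMZ also assert that $\gamma_k^*>1-1/\sqrt{k+3}$ for all $k>1$. Proposition 1 gives a proof.

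**Online knapsack.** The gain here is smaller, because the policy, the invariant and the hard instance remain those of JMZ. What we simplify is the proof of the invariant and the derivation of the guarantee from it.

### 1.3 Roadmap

Section 2 states the problems and explains the techniques. Sections 3 and 4 treat the $k$-unit and knapsack settings, and Section 5 concludes. The appendix contains the proofs.

## 2. Problem Formulations and Techniques

### 2.1 The OCRS Problems

Both models reduce to the design of an online contention resolution scheme (OCRS). Policies may be randomized, and their decisions are irrevocable.

**Definition 1 ($k$-unit OCRS).** Each query $t=1,\dots,T$ is independently active with known probability $p_t\in(0,1]$. Its status is revealed on arrival, and only active queries can be served. A policy is *$\theta$-selectable* if $\Pr[t\text{ served}\mid t\text{ active}]\ge\theta$ for all $t$. It is *feasible* if it serves at most $k$ queries almost surely. Let $\theta^*(p)$ be the supremum of the $\theta$ for which a feasible $\theta$-selectable policy exists.

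JMZ express $\theta^*(p)$ as the value of the LP
$$\max\ \theta\quad\text{s.t.}\quad \theta p_t\le\sum_{l=1}^k x_{l,t},\qquad 0\le x_{l,t}\le p_t\,(Y_{l-1,t-1}-Y_{l,t-1}),$$
where $Y_{l,t}=\sum_{\tau\le t}x_{l,\tau}$ and $Y_{0,t}=1$. The two descriptions agree. Given a policy, let $x_{l,t}$ be the probability that $t$ is the $l$-th query served. Given an LP solution, serve an active $t$, after $l-1$ earlier services, with probability $x_{l,t}$ divided by its upper bound. In both directions, $Y_{l-1,t-1}-Y_{l,t-1}$ is the probability of exactly $l-1$ services before $t$.

**Definition 2 (Knapsack OCRS).** Each query $t$ independently takes size $d\in(0,1]$ with known probability $p_t(d)$, over finitely many $d$, and is otherwise inactive. We assume $\sum_t\sum_d d\,p_t(d)\le1$. A policy sees the size before deciding and must keep the total size served at most 1. It is *$\gamma$-selectable* if it serves each query with probability at least $\gamma$, conditional on each of its possible sizes.

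**From OCRS to rewards.** A $\gamma$-selectable policy earns $\gamma$ times the LP value if each query is declared active with the probability that the LP assigns to its realization.

The converse is due to Lee and Singla (2018). Take an OCRS instance with one size per query and no feasible $\gamma$-selectable policy. The attainable vectors $z_t=\Pr[t\text{ served}\mid t\text{ active}]$ form a polytope disjoint from $\{z:z_t\ge\gamma\ \forall t\}$. By separation, some probability vector $\lambda$ has $\sum_t\lambda_tz_t<\gamma$ on this polytope. Give query $t$ reward $\lambda_t/p_t$ when active and 0 otherwise. If the instance meets the capacity in expectation, its LP value is 1, while every policy earns less than $\gamma$.

It therefore suffices to study the two OCRS problems.

### 2.2 Techniques for $k$-unit OCRS

Let $N_t$ be the number of queries served among the first $t$. We describe its law by the *expected overflows* $\mathbb E(N_t-l)^+$. In these coordinates one step of the Magician is an order-preserving map, and the proof has two parts.

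1. In one step, any $\theta$-selectable policy increases the overflows at least as much as this map does. So the Magician minimizes all overflows at all times, which makes it optimal.
2. The same map is an Euler step of length $p_t$ for an ODE whose solution is convex in time. Tangent steps undershoot a convex function, so the ODE bounds every instance. Vanishing steps attain the bound.

Comparing distributions by their expected overflows is the classical increasing convex order (Shaked and Shanthikumar 2007).

**Comparison to JMZ.** They work with the probabilities $x_{l,t}$, whose formulas change at $k-1$ switching times. These times play no role in our argument. We take from JMZ the ODE and the observation that equal small probabilities give its Euler scheme.

**Comparison to Alaei (2014) and Wang et al. (2018).** The policy is Alaei's, as is the geometric-decay ("sand") argument used for Proposition 1. The constants $\gamma_k^*$ first arose in the analysis by Wang et al. of a Poisson process with reflecting barriers.

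### 2.3 Techniques for the Knapsack Setting

JMZ track the probabilities that the load lies in $(0,b]$ and in $(b,1-b]$. Mass flows between these intervals, and their proof follows it through five classes of sizes and two cases. We track the nested intervals $(0,b]$ and $(0,1-b]$ instead. Mass enters these only from load 0, and every other movement can be ignored.

JMZ then integrate the invariant over $b$, pairing $b$ with $1-b$ and using convexity, two auxiliary cutoffs and a further case split. We keep the pairing and the convexity, but need only one $b$, chosen by averaging.

### 2.4 Further Related Work

**OCRS.** The general notion is due to Feldman et al. (2021). Dinev and Weinberg (2024) and Aminian et al. (2026) give simple $k$-unit schemes with guarantee $1-O(1/\sqrt k)$, and the latter also obtain $1/4$ for knapsack. These results do not give the exact constants studied here.

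**The exact constants.** The tutorial of Ma (2024) presents the Magician's optimality through an LP and refers to JMZ for the proof. Dughmi et al. (2026) build on the JMZ characterization to prove sample-complexity lower bounds. We know of no earlier duality-free proof of Theorems 1 and 2.

## 3. $k$-unit Prophet Inequalities

### 3.1 The Magician and its Recursion

Fix $\theta\in[0,1]$. The *$\theta$-Magician* serves an active query $t$ on the $\theta$-fraction of sample paths where $N_{t-1}$ is smallest, randomizing at the boundary value. Thus it serves an active query with probability exactly $\theta$, and for every $l\ge0$,
$$\Pr[t\text{ served},\ N_{t-1}<l\mid t\text{ active}]=\min\{\theta,\ \Pr[N_{t-1}<l]\}.\tag{1}$$
We impose no capacity on this rule, so it is always defined. The question is whether it is feasible. The rule does not use the probabilities of future queries.

For $w=(w_0,\dots,w_{k-1})\in\mathbb R^k$, define $f(w)\in\mathbb R^k$ by
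$$f_0(w)=\theta,\qquad f_l(w)=(w_{l-1}-w_l-1+\theta)^+\quad(1\le l<k).$$
Define vectors $V_t=(V_{t,0},\dots,V_{t,k-1})$ by
$$V_0=0,\qquad V_t=V_{t-1}+p_tf(V_{t-1}).\tag{2}$$
Inequalities between vectors are coordinatewise. The key property is
$$\text{for }p\in[0,1],\quad w+pf(w)\text{ is nondecreasing in }w\text{ and in }\theta.\tag{3}$$
Indeed, coordinate 0 is $w_0+p\theta$, and coordinate $l\ge1$ is
$$\max\{w_l,\ (1-p)w_l+p(w_{l-1}-1+\theta)\}.$$

### 3.2 The Optimal Policy for a Given $p$

The recursion gives the smallest overflows that a $\theta$-selectable policy can have. This holds with no assumption on $\sum_tp_t$.

**Lemma 1.** *Every $\theta$-selectable policy, feasible or not, satisfies $\mathbb E(N_t-l)^+\ge V_{t,l}$ for all $t$ and all $0\le l<k$. The $\theta$-Magician satisfies these with equality.*

The proof is in Appendix A.1. For a feasible policy, the overflow above $k-1$ is the probability that no unit remains. This gives an exact test for feasibility, proved in Appendix A.2.

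**Theorem 1.** *For every $p$ and every $\theta\in[0,1]$, the following are equivalent:*

- *(i) some $\theta$-selectable policy is feasible;*
- *(ii) $V_{T-1,k-1}\le1-\theta$;*
- *(iii) the $\theta$-Magician is feasible.*

*They hold exactly when $\theta\le\theta^*(p)$, and $\theta^*(p)$ is the unique $\theta$ giving equality in (ii). In particular, the $\theta^*(p)$-Magician is optimal.*

In the notation of JMZ, $x_{l,t}(\theta)$ for $l<k$ is the probability that the Magician serves $t$ as its $l$-th query, and $x_{k,t}(\theta)$ is the rest of $\theta p_t$. Hence $\sum_{t<T}x_{k,t}(\theta)=\mathbb E(N_{T-1}-k+1)^+=V_{T-1,k-1}$, and equality in (ii) is their equation for $\theta^*$.

### 3.3 The Worst-case Distribution

We now minimize $\theta^*(p)$ over $p$.

**Definition 3 (The ODE of JMZ).** Let $g(y)=(y-1+\theta)^+$ and $y_0\equiv1$. The functions $y_1,\dots,y_k$ start from 0 at time $s=0$ and satisfy
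$$y_l'=g(y_{l-1})-g(y_l)\quad(1\le l<k),\qquad y_k'=g(y_{k-1}).\tag{4}$$
We write $y_{l,\theta}$ to show the dependence on $\theta$.

JMZ write (4) phase by phase. The function $y_l$ stays at 0 until $y_{l-1}$ reaches $1-\theta$, and then has derivative $\theta-1+y_{l-1}$. If $l<k$, the derivative becomes $y_{l-1}-y_l$ once $y_l$ itself reaches $1-\theta$.

Put $v_l=y_{l+1}+\dots+y_k$ for $0\le l<k$. Summing (4) gives $v_l'=g(y_l)$, that is,
$$v'=f(v),\qquad v(0)=0,\qquad v_{k-1}=y_k.\tag{5}$$
So (2) is Euler's method for (5), with step lengths $p_t$. We use the following standard fact (see Hairer et al. 1993, Chapter I).

**Fact.** *If $f$ is Lipschitz jointly in $(\theta,w)$, then $v'=f(v)$, $v(0)=0$ has a unique solution on $[0,\infty)$, and $v(s)$ is continuous in $\theta$. The Euler iterates with step $1/n$ satisfy $V_{t_n}\to v(s)$ whenever $n\to\infty$ and $t_n/n\to s$.*

The next lemma, proved in Appendix A.3, says that this limit bounds every instance.

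**Lemma 2.** *For every $p$, $\theta$ and $t$, we have $V_t\le v(p_1+\dots+p_t)$.*

Together with Theorem 1, it yields the main result. The proof is in Appendix A.4.

**Theorem 2.** *There is a unique $\gamma_k^*\in[0,1]$ with $y_{k,\gamma_k^*}(k)=1-\gamma_k^*$, and*
$$\gamma_k^*=\inf_{p:\ \sum_tp_t\le k}\theta^*(p)=\inf_{p:\ \sum_tp_t=k}\theta^*(p).$$
*The $\gamma_k^*$-Magician is feasible whenever $\sum_tp_t\le k$. The infimum is approached by $nk$ queries of probability $1/n$ as $n\to\infty$.*

For $k=1$ we have $y_1(s)=\theta s$, so $\gamma_1^*=1/2$. For $k=2$ the equation becomes $e^{1/\theta-3}=2/\theta-3$ with $\theta>1/3$, so $\gamma_2^*\approx0.6148$. The comparison with Alaei's bound, which the theorems do not use, is proved in Appendix A.5.

**Proposition 1.** *For every $k>1$, $\gamma_k^*>1-1/\sqrt{k+3}$.*

## 4. The Knapsack Setting

### 4.1 The Algorithm

Let $X_t$ be the *load*, the total size served among the first $t$ queries. When query $t$ has size $d$, the *Best-fit Magician* of JMZ considers the sample paths with $X_{t-1}\le1-d$. It serves the query on a portion of them of probability exactly $\gamma$, taking the highest loads first and randomizing at the boundary value.

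This step is possible for every $d$ if $\Pr[X_{t-1}=0]\ge\gamma$. So the task is to keep enough probability at load 0.

### 4.2 Guarantee and Tightness

Best fit uses an empty knapsack only after using every nonempty one that has room. This limits the probability of small positive loads, as expressed by the invariant of JMZ. Our proof is in Appendix B.1.

**Lemma 3.** *Fix $\gamma\in(0,1)$ and $b\in(0,1/2]$, and suppose the first $t$ steps are possible. Put*
$$a_t=\Pr[0<X_t\le b]/\gamma,\qquad c_t=\Pr[0<X_t\le1-b]/\gamma.$$
*Then $a_t\le e^{-(c_t-a_t)}$.*

The bound $\mathbb EX_t\le\gamma$ limits the probability of large loads. Appendix B.2 combines the two limits.

**Theorem 3.** *For $\gamma=1/(3+e^{-2})$, every step of the Best-fit Magician is possible on every instance. The policy is therefore $\gamma$-selectable.*

For completeness, Appendix B.3 gives the matching instance and argument of JMZ.

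**Theorem 4.** *For every $\gamma>1/(3+e^{-2})$, some instance has no $\gamma$-selectable policy. Hence no online policy guarantees more than $1/(3+e^{-2})$ times the LP value.*

## 5. Concluding Remarks

Both simplifications come from describing the state by cumulative quantities. In the $k$-unit setting, this turns the optimality of the Magician and the extremality of Poisson arrivals into two uses of property (3). In the knapsack setting, it leaves only the flow out of the empty state to be counted. The knapsack argument still gives only the worst-case constant, and we do not know an analogue of Theorem 1 there.

## References

Alaei S (2014) Bayesian combinatorial auctions: Expanding single buyer mechanisms to many buyers. *SIAM J. Comput.* 43(2):930–972. Preliminary version in FOCS 2011.

Aminian MR, Niazadeh R, Nuti P (2026) Stationary online contention resolution schemes: Theory and applications to Bayesian online resource allocation. arXiv:2603.21532.

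Dinev A, Weinberg SM (2024) Simple and optimal online contention resolution schemes for $k$-uniform matroids. *ITCS*. arXiv:2309.10078.

Dughmi S, Livanos V, Nuti P (2026) Optimal contention resolution from samples. arXiv:2611.08673.

Feldman M, Svensson O, Zenklusen R (2021) Online contention resolution schemes with applications to Bayesian selection problems. *SIAM J. Comput.* 50(2):255–300.

Hairer E, Nørsett SP, Wanner G (1993) *Solving Ordinary Differential Equations I*, 2nd ed. Springer.

Jiang J, Ma W, Zhang J (2021) Tight guarantees for multi-unit prophet inequalities and online stochastic knapsack. arXiv:2107.02058; also in SODA 2022 and *Operations Research*. Numbering follows the version of October 2023.

Lee E, Singla S (2018) Optimal online contention resolution schemes via ex-ante prophet inequalities. *ESA*. arXiv:1806.09251.

Ma W (2024) Randomized rounding approaches to online allocation, sequencing, and matching. INFORMS Tutorial. arXiv:2407.20419.

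Shaked M, Shanthikumar JG (2007) *Stochastic Orders*. Springer.

Wang X, Truong VA, Bank D (2018) Online advance admission scheduling for services with customer preferences. arXiv:1805.10412.

## Appendix A. Proofs for Section 3

### A.1 Proof of Lemma 1

Let $W_{t,l}=\mathbb E(N_t-l)^+$. The overflow above $l$ grows by one exactly when $t$ is served and $N_{t-1}\ge l$. Since $N_{t-1}$ is independent of whether $t$ is active,
$$W_{t,l}-W_{t-1,l}=p_t\Pr[t\text{ served},\ N_{t-1}\ge l\mid t\text{ active}]\ \ge\ p_t\big(\theta-\Pr[N_{t-1}<l]\big)^+.$$
For the Magician this is an equality, by (1).

We have $\Pr[N_t<0]=0$, and $\Pr[N_t<l]=1-W_{t,l-1}+W_{t,l}$ for $l\ge1$. Therefore
$$\big(\theta-\Pr[N_t<l]\big)^+=f_l(W_t)\qquad(0\le l<k).\tag{6}$$
Now $W_0=V_0$. If $W_{t-1}\ge V_{t-1}$, then (3) gives
$$W_t\ge W_{t-1}+p_tf(W_{t-1})\ge V_{t-1}+p_tf(V_{t-1})=V_t.$$
For the Magician, the same induction holds with equalities. ∎

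### A.2 Proof of Theorem 1

(i)⇒(ii). A feasible policy has $N_{T-1}\le k$ and cannot serve $T$ when $N_{T-1}=k$. By Lemma 1,
$$V_{T-1,k-1}\le\mathbb E(N_{T-1}-k+1)^+=\Pr[N_{T-1}=k]\le1-\theta.$$

(ii)⇒(iii). For the Magician and every $t\le T$,
$$\Pr[N_{t-1}\ge k]\le\mathbb E(N_{T-1}-k+1)^+=V_{T-1,k-1}\le1-\theta.$$
By (1), all of its service probability $\theta$ then falls on $\{N_{t-1}<k\}$, so it is feasible.

(iii)⇒(i). The $\theta$-Magician is $\theta$-selectable.

Finally, by (2) and (3), the function $\theta\mapsto\theta+V_{T-1,k-1}$ is continuous and strictly increasing. It is 0 at $\theta=0$ and at least 1 at $\theta=1$. So it equals 1 at a unique point, and (ii) holds exactly up to that point. By the equivalence with (i), that point is $\theta^*(p)$. ∎

### A.3 Proof of Lemma 2

Run the Magician with all probabilities equal to $1/n$. Since $N_t$ never decreases, Lemma 1 and (6) show that $f(V_t)$ is nondecreasing in $t$. Letting $n\to\infty$ in the Fact shows that $v'(s)=f(v(s))$ is nondecreasing in $s$.

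Now take any $p$ and put $s_t=p_1+\dots+p_t$. We have $v(s_0)=V_0$. If $v(s_{t-1})\ge V_{t-1}$, then the monotonicity of $v'$ and (3) give
$$v(s_t)\ \ge\ v(s_{t-1})+p_tf(v(s_{t-1}))\ \ge\ V_{t-1}+p_tf(V_{t-1})=V_t.\qquad∎$$

### A.4 Proof of Theorem 2

By (3), the Euler iterates are nondecreasing in $\theta$, and hence so is their limit $y_{k,\theta}(k)$. Thus $\theta\mapsto\theta+y_{k,\theta}(k)$ is strictly increasing, and it is continuous by the Fact. It is 0 at $\theta=0$ and at least 1 at $\theta=1$. It therefore equals 1 at a unique point $\gamma_k^*$.

Let $\theta=\gamma_k^*$ and $\sum_tp_t\le k$. By Lemma 2 and $y_k'\ge0$,
$$V_{T-1,k-1}\le y_k(p_1+\dots+p_{T-1})\le y_k(k)=1-\theta.$$
By Theorem 1, the $\gamma_k^*$-Magician is feasible and $\theta^*(p)\ge\gamma_k^*$.

Now let $\gamma_k^*<\theta\le1$, and take $T=nk$ queries of probability $1/n$. By the Fact,
$$V_{T-1,k-1}\to y_k(k)>1-\theta.$$
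By Theorem 1, $\theta^*(p)<\theta$ for all large $n$. ∎

### A.5 Proof of Proposition 1

Let $\theta=\gamma_k^*$, which is positive. We may assume $\theta<1$. For the Magician, put $F_t(j)=\Pr[N_t\le j]$ and $G_t(j)=\min\{\theta,F_t(j)\}$. Writing $F,G$ for $F_{t-1},G_{t-1}$, equation (1) gives
$$F_t(j)=F(j)-p_t\big(G(j)-G(j-1)\big).$$

We claim that $G_t(j-1)\le\theta F_t(j)$ for all $j\ge0$. This is clear if $t=0$ or $j=0$, and we induct on $t$. If $F(j-1)\ge\theta$, then $F_t(j)=F(j)$ and $G_t(j-1)\le G(j-1)$, so the claim persists. Otherwise $G(j-1)=F(j-1)$, and
$$F_t(j-1)=(1-p_t)G(j-1)+p_tG(j-2)\le\theta\big[(1-p_t)F(j)+p_tF(j-1)\big]\le\theta F_t(j).$$

Take $T=nk$ queries of probability $1/n$. By Theorem 2, $N_T\le k$. Hence
$$\sum_{j=0}^{k-1}F_T(j)=k-\mathbb EN_T=k(1-\theta),\qquad F_T(k-1)=1-V_{T,k-1}\to\theta.$$
Pass to a subsequence along which each $F_T(j)$, $j<k$, has a limit $\phi_j$. Then $\phi_{k-1}=\theta<1$ and $\min\{\theta,\phi_{j-1}\}\le\theta\phi_j$, so $\phi_{k-i}\le\theta^i$ by induction on $i$. Therefore
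$$k(1-\theta)\le\theta+\theta^2+\dots+\theta^k.\tag{7}$$

The left side of (7) decreases in $\theta$ and the right side increases. It thus suffices to show that (7) fails at $\theta=1-\alpha$, where $\alpha=1/\sqrt{k+3}$. Multiplying by $\alpha$ and using $k\alpha^2=1-3\alpha^2$, failure means
$$3\alpha^2<\alpha+(1-\alpha)^{k+1}.$$
For $k\ge6$ this holds because $3\alpha\le1$. For $k=2,3,4,5$, the left side is $3/5,\ 1/2,\ 3/7,\ 3/8$, while the right side exceeds $0.61,\ 0.53,\ 0.47,\ 0.42$, respectively. ∎

## Appendix B. Proofs for Section 4

### B.1 Proof of Lemma 3

We induct on $t$, starting from $a_0=c_0=0$. Write $a=a_{t-1}$, $c=c_{t-1}$ and $h=(1-c)^+$.

Say that a size $d$ of query $t$ *opens* if it is served at load 0 with positive probability. By the best-fit rule, such a size is served at every load in $(0,1-d]$, and the mass it moves from load 0 is $\gamma-\Pr[0<X_{t-1}\le1-d]$. Loads never decrease, so only this mass can enter $(0,b]$ or $(0,1-b]$.

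Condition on the realization of query $t$.

- Suppose its size $d$ opens and $b<d\le1-b$. Every load in $(0,b]$ is served and leaves that interval. A mass of at most $\gamma(1-a)$ moves from 0 to $d$. So the conditional value of $(a_t,c_t)$ is at most $(0,\ c+1-a)$.
- In every other case, mass can enter either interval only if the size opens and is at most $b$. That mass is at most $\gamma(1-c)$. So the conditional value of $(a_t,c_t)$ is at most $(a+h,\ c+h)$.

Let $q$ be the probability of the first case. Then
$$a_t\le A:=(1-q)(a+h),\qquad c_t\le C:=(1-q)(c+h)+q(c+1-a),$$
and $C-A=c-a+q\ge0$. By the induction hypothesis and the inequality $1-x\le e^{-x}$,
$$A=(1-q)\max\{a,\ 1-(c-a)\}\le e^{-q}e^{-(c-a)}=e^{-(C-A)}\le1.$$
Since $xe^{-x}$ is increasing on $[0,1]$,
$$a_te^{-a_t}\le Ae^{-A}\le e^{-C}\le e^{-c_t}.\qquad∎$$

### B.2 Proof of Theorem 3

Suppose the first $t\ge0$ steps are possible. Each size is served with probability exactly $\gamma$, so
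$$\int_0^{1/2}\big(\Pr[X_t>b]+\Pr[X_t>1-b]\big)\,db=\mathbb EX_t\le\gamma.$$
Choose $b\in(0,1/2]$ at which the integrand is at most $2\gamma$. With $u=\Pr[X_t>0]/\gamma$, this says
$$(u-a_t)+(u-c_t)\le2.$$

Let $m=c_t-a_t$. Since $a_t\le c_t\le u$, we have $0\le m\le u-a_t\le2$. Lemma 3 now gives
$$u\le1+a_t+\frac m2\le1+e^{-m}+\frac m2\le2+e^{-2}.$$
The last step holds because a convex function of $m\in[0,2]$ is largest at an endpoint.

Hence $\Pr[X_t=0]\ge1-\gamma(2+e^{-2})=\gamma$, and step $t+1$ is possible. ∎

### B.3 Proof of Theorem 4

Let $n\ge3$ and $\varepsilon=1/n$. The queries arrive in this order:

- one query of size $\varepsilon$, always active;
- $n$ middle queries of size $\frac12+\varepsilon$, each active with probability $\rho=\dfrac{1-2\varepsilon}{n(1/2+\varepsilon)}$;
- one query of size 1, active with probability $\varepsilon$.

The expected total size is 1. For any $\gamma$-selectable policy, consider three disjoint events.

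- The first query is served and no middle query is active. By independence, this has probability at least $\gamma(1-\rho)^n$.
- Some middle query is served. At most one of them fits, so this has probability at least $\gamma n\rho$.
- The load is 0 when the last query arrives. That query needs the whole knapsack, so this has probability at least $\gamma$.

Thus $\gamma\big((1-\rho)^n+n\rho+1\big)\le1$. As $n\to\infty$ we have $n\rho\to2$, and the bracket tends to $3+e^{-2}$. So if $\gamma>1/(3+e^{-2})$, no $\gamma$-selectable policy exists for large $n$. The statement about the LP value follows from Section 2.1. ∎
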